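\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand{\osc}{{\rm osc}\,}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[A short proof of strong solvability]
{A short proof of the strong solvability of It\^o's equations
with $D\sigma$ and $b$ in $L_{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem that a uniformly nondegenerate
It\^o equation with $D\sigma,b\in L_{d}$, $d\geq3$, has a strong solution
from every starting point and has no other solution. The radius of
mollification of the coefficients is treated as one more coordinate of the
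starting point. A single energy estimate shows that the solutions of the
mollified equations are H\"older continuous in all $d+1$ coordinates, and
the strong solution is their boundary value at radius zero. No Wiener chaos,
Malliavin calculus, or compactness argument is needed. Krylov's theorems on
stability and on H\"older continuity in the starting point follow from the
same estimate.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\geq3$ and $d_{1}\geq d$. On a complete probability space
$(\Omega,\cF,P)$ with a filtration $\{\cF_{t}\}$ of complete
$\sigma$-fields, take a $d_{1}$-dimensional $\{\cF_{t}\}$-Wiener process
$w_{t}$. Given $x_{0}\in\bR^{d}$ and Borel functions $\sigma=(\sigma^{ik})$
and $b=(b^{i})$ on $\bR^{d}$, with values in the $d\times d_{1}$-matrices
and in $\bR^{d}$, consider the equation
\begin{equation}\label{sde}
x_{t}=x_{0}+\int_{0}^{t}\sigma(x_{s})\,dw_{s}+\int_{0}^{t}b(x_{s})\,ds.
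\end{equation}
A solution is a continuous $\cF_{t}$-adapted process for which, almost
surely, the integrals exist and \eqref{sde} holds for all $t$. It is
{\em strong\/} if it is adapted to the completed filtration $\{\cF^{w}_{t}\}$
generated by $w$.

The theory of strong solutions with irregular drift began with A.~Zvonkin
\cite{Zv} and A.~Veretennikov \cite{Ve}. For time independent coefficients,
the results of N.~Krylov and M.~R\"ockner \cite{KR} and of X.~Zhang
\cite{Zh} cover $D\sigma,b\in L_{p}$ with $p>d$. L.~Beck, F.~Flandoli,
M.~Gubinelli, and M.~Maurelli \cite{BFGM} reached the critical exponent
for constant $\sigma$ and almost all starting points.

Krylov \cite{KrS} settled the case $D\sigma,b\in L_{d}$ for every starting
point. He constructs an analytic semigroup in $L_{p}$, expands $f(x_{t})$
in multiple It\^o integrals, and verifies a criterion from \cite{VK} for the
remainder to vanish. The verification rests on an energy estimate for the
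derivative of the solution in the starting point, perturbed by auxiliary
Wiener processes. The method was later extended to Morrey classes
(see \cite{KrM}).

A second method, compactness on Wiener space, was applied to critical
drifts by R\"ockner and G.~Zhao \cite{RZ} and by D.~Kinzebulatov and
K.~Madou \cite{KM}, and to critical diffusion coefficients by S.~Boutiah and
Kinzebulatov \cite{BK}. Its simplest form known to us, and the work closest
to ours, is that of D.~Luo and Zhao \cite{LZ}. They allow time dependent
form-bounded $D\sigma$ and $b$, which we do not consider, and prove
uniqueness in a class of solutions satisfying an occupation estimate.
Following \cite{BFGM}, they bound the moments of the Jacobians of the
smoothed flows by an energy estimate for a closed parabolic system. They
then estimate the Malliavin derivatives and their time translations, apply
an extended compactness criterion, and extract a convergent subsequence.

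Thus both methods contain an energy estimate, followed by a separate and
substantial argument which converts it into measurability with respect to
$w$. We show that the second part can be omitted. Let $x_{t}(\theta,x)$ be
the solution starting from $x$ of the equation with the coefficients
$\sigma_{\theta},b_{\theta}$ mollified at scale $\theta$. All that the
energy estimate uses about the $x$-derivatives of the coefficients is that
those of $\sigma_{\theta}$ are controlled in $L_{d}$, and those of
$b_{\theta}$ are divergences of fields controlled in $L_{d}$.
{\em The $\theta$-derivatives have the same two properties.\/} So the same
computation bounds all moments of the gradient of $x_{t}(\theta,x)$ in the
half space $\{\theta>0\}\subset\bR^{d+1}$, up to the boundary. By Morrey's
inequality $x_{t}(\theta,x)$ converges almost surely as $\theta\downarrow0$,
and the limit is automatically $\cF^{w}_{t}$-measurable.

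We have not met this use of $\theta$ in the literature, and it is the only
idea for which we claim novelty. The energy estimate for the Kolmogorov
equation of a solution and its derivative comes from \cite{KrS}, and its
treatment as a finite system for moments from \cite{BFGM} and \cite{LZ}.
Extending a function to a half space by mollification is a standard device
in the theory of traces. In the subcritical case, L.~Galeati and C.~Ling
\cite{GL} proved by other means that solutions are stable under
perturbations of the drift which are small in a negative Sobolev norm.
Our proof of uniqueness is the resolvent argument of D.~Stroock and
S.R.S.~Varadhan \cite{SV}, tested against exponential martingales
(cf.~\cite{Ma}). It is an instance of A.~Cherny's principle \cite{Ch} that
weak uniqueness and strong existence imply pathwise uniqueness, on which
\cite{RZ} and \cite{LZ} also rely.

A few words on notation. Repeated indices are summed, with
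$$
i,j\in\{1,...,d\},\quad k\in\{1,...,d_{1}\},\quad r,l\in\{0,1,...,d\}.
$$
We write $D_{i}=\partial/\partial x^{i}$, $D_{ij}=D_{i}D_{j}$, and
$D_{0}=\partial/\partial\theta$. The gradient $Du$ and the Hessian $D^{2}u$
are taken in $x$ only. Vectors and matrices carry the Euclidean norm,
$\|\cdot\|_{p}$ is the norm in $L_{p}=L_{p}(\bR^{d})$, and $W^{1}_{p}$,
$W^{2}_{p}$ are the Sobolev spaces on $\bR^{d}$. The open ball of radius
$\rho$ centered at $x$ is $B_{\rho}(x)$, and $B_{\rho}=B_{\rho}(0)$. For a
ball $B$ put
$$
\osc(f,B)=|B|^{-2}\int_{B}\int_{B}|f(y)-f(y')|\,dydy'.
$$
We write $f\in VMO$ if $\sup_{x}\osc(f,B_{\rho}(x))\to0$ as
$\rho\downarrow0$.

\section{Main results}

Put $a=\sigma\sigma^{*}$. The following two assumptions, which are those of
\cite{KrS}, are in force throughout.

\begin{assumption}\label{as1}
For some $\delta\in(0,1)$ and every $x\in\bR^{d}$, the eigenvalues of $a(x)$
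belong to $[\delta,\delta^{-1}]$.
\end{assumption}

\begin{assumption}\label{as2}
The function $\sigma$ is in $W^{1}_{d,\loc}$, and
$g:=|D\sigma|+|b|\in L_{d}$.
\end{assumption}

Here is the main theorem of \cite{KrS}.

\begin{theorem}\label{main}
For every $x_{0}\in\bR^{d}$ there is a strong solution $x_{t}$ of
\eqref{sde}. Every solution of \eqref{sde}, whether or not it is assumed to
be strong, is indistinguishable from $x_{t}$.
\end{theorem}

Its two companions in \cite{KrS} will take only a few more lines.

\begin{theorem}\label{stab}
Let $\sigma(n),b(n)$, $n\geq1$, satisfy Assumptions \ref{as1} and \ref{as2}
with the same $\delta$. Suppose that $\sigma(n)\to\sigma$ almost everywhere,
that $D\sigma(n)\to D\sigma$ and $b(n)\to b$ in $L_{d}$, and that
$x_{0}(n)\to x_{0}$ in $\bR^{d}$. Let $x_{t}(n)$ solve \eqref{sde} with
$x_{0}(n),\sigma(n),b(n)$ in place of $x_{0},\sigma,b$. Then
$$
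E\sup_{t\leq T}|x_{t}(n)-x_{t}|^{m}\to0\quad\text{for all }m,T\in(0,\infty).
$$
\end{theorem}

\begin{theorem}\label{hold}
The solutions $x_{t}(x)$ of \eqref{sde} starting from $x\in\bR^{d}$ can be
chosen so that, for every $\omega$ and $\alpha\in(0,1)$, on bounded subsets
of $[0,\infty)\times\bR^{d}$ they are H\"older continuous of order $\alpha$
in $x$ and of order $\alpha/2$ in $t$.
\end{theorem}

\begin{remark}
No result of \cite{KrS} is used. Apart from textbook material we quote only
Lemmas \ref{ito} and \ref{vmo}, which belong to the earlier theory of weak
solutions on which \cite{KrS} also builds. Their hypotheses involve $\sigma$
only through $a$, so they cannot decide strong solvability. In particular,
they apply to the equations with $a=I$ and $b=0$, described at the end of
Section 5 of \cite{KrS}, which have no strong solution.
\end{remark}

Section \ref{aux} states these two lemmas and proves elementary properties
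of the mollified coefficients. Section \ref{est} contains the energy
estimate. Theorem \ref{main} is proved in Section \ref{pmain}, and the other
two theorems in Section \ref{prest}.

\section{Auxiliary results}\label{aux}

The three assertions of the first lemma are, in this order, cases of
Corollary 1.2 of \cite{KrA} and of Theorems 1.5 and 1.3 of \cite{KrB}
(numbered as in the arXiv versions).

\begin{lemma}\label{ito}
Let $y_{t}$ be any solution of an equation of the form \eqref{sde} whose
coefficients are merely Borel, satisfy Assumption \ref{as1}, and have
$\|b\|_{d}\leq K<\infty$. Then:

(i) $E|y_{t}-y_{s}|^{m}\leq N(m,d,\delta,K)|t-s|^{m/2}$ for $m>0$ and
$s,t\geq0$.

(ii) For $T\in(0,\infty)$ and Borel $f$,
\begin{equation}\label{occ}
E\int_{0}^{T}|f(y_{t})|\,dt\leq N(T,d,\delta,K)\|f\|_{d}.
\end{equation}

(iii) There is $d_{0}=d_{0}(d,\delta,K)\in(d/2,d)$ such that It\^o's formula
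holds for $u(y_{t})$ whenever $u\in W^{2}_{d_{0}}$. Here $u$ is identified
with its bounded continuous modification, which exists since $d_{0}>d/2$.
\end{lemma}

The second lemma is the solvability theorem for elliptic equations with
$VMO$ coefficients (see Chapter 6 of \cite{KrL}).

\begin{lemma}\label{vmo}
Let $a\in VMO$ satisfy Assumption \ref{as1} and let $p\in(1,\infty)$. There
are $\lambda_{0},N\in(0,\infty)$ such that, for $\lambda\geq\lambda_{0}$ and
$f\in L_{p}$, the equation $\lambda u-\frac12a^{ij}D_{ij}u=f$ has a unique
solution $u=R_{\lambda}f\in W^{2}_{p}$, and
$$
\sqrt\lambda\,\|Du\|_{p}+\|D^{2}u\|_{p}\leq N\|f\|_{p}.
$$
\end{lemma}

Fix a finite function $\gamma$ on $[0,\infty)$ such that
\begin{equation}\label{gam}
\|(g-\mu)_{+}\|_{d}\leq\gamma(\mu),\qquad\lim_{\mu\to\infty}\gamma(\mu)=0.
\end{equation}
One can take $\gamma(\mu)=\|(g-\mu)_{+}\|_{d}$; the freedom of choice is
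needed only for Theorem \ref{stab}. We call $d,d_{1},\delta,\gamma$ the
{\em data}. Unless otherwise indicated, constants $N$ depend only on the
data and on the parameters $\alpha,m,p,T,R$ when these are present.

Also fix a nonnegative $\zeta\in C^{\infty}_{0}(B_{1})$ with integral one,
and define
$$
f_{\theta}(x)=\int f(x+\theta y)\zeta(y)\,dy,\quad\theta\geq0.
$$

\begin{lemma}\label{basic}
(i) For $p\in(1,d)$, $\theta,\mu\geq0$, and $u\in W^{1}_{p}$,
\begin{equation}\label{form}
\|g_{\theta}u\|_{p}\leq N(d,p)\gamma(\mu)\|Du\|_{p}+\mu\|u\|_{p}.
\end{equation}

(ii) We have $a\in VMO$. There is $\theta_{0}\in(0,1]$, depending only on
the data, such that for $\theta\leq\theta_{0}$ the eigenvalues of
$\sigma_{\theta}\sigma_{\theta}^{*}$ belong to $[\delta/4,\delta^{-1}]$.
\end{lemma}

\begin{proof}
(i) We have $g_{\theta}\leq\mu+((g-\mu)_{+})_{\theta}$, and the $L_{d}$-norm
of the last term is at most $\gamma(\mu)$. Now use H\"older's inequality and
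Sobolev's inequality $\|u\|_{pd/(d-p)}\leq N\|Du\|_{p}$.

(ii) This is standard (cf.~\cite{KrS}, \cite{LZ}). By the Poincar\'e and
H\"older inequalities, for every $\mu\geq0$,
$$
\osc(\sigma,B_{\rho}(x))\leq N\|g\|_{L_{d}(B_{\rho}(x))}
\leq N(\mu\rho+\gamma(\mu)).
$$
Hence $\sigma\in VMO$ and, as $\sigma$ is bounded, $a\in VMO$. For a unit
vector $e\in\bR^{d}$ and any $y$,
$$
\delta^{-1/2}\geq|\sigma^{*}_{\theta}(x)e|
\geq\delta^{1/2}-|\sigma(x+\theta y)-\sigma_{\theta}(x)|.
$$
The integral of the last term against $\zeta(y)\,dy$ is at most
$N\osc(\sigma,B_{\theta}(x))$. Choosing first $\mu$ and then $\theta_{0}$,
we make this less than $\delta^{1/2}/2$ for $0<\theta\leq\theta_{0}$.
\end{proof}

The next lemma says that $\theta$ behaves like a space variable. Its point
is that the value $r=0$ is included.

\begin{lemma}\label{key}
For $\theta>0$ there are smooth $\bR^{d}$-valued functions
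$c_{ri}=(c^{j}_{ri})$ such that, for $r=0,1,...,d$,
\begin{equation}\label{struct}
|D_{r}\sigma_{\theta}|\leq g_{\theta},\qquad
D_{r}b_{\theta}=D_{i}c_{ri},\qquad
|c_{ri}|\leq g_{\theta},\qquad|b_{\theta}|\leq g_{\theta}.
\end{equation}
\end{lemma}

\begin{proof}
For $r\geq1$ we have $D_{r}\sigma_{\theta}=(D_{r}\sigma)_{\theta}$, and we
take $c_{ri}=b_{\theta}$ if $i=r$ and $c_{ri}=0$ otherwise. For $r=0$,
\begin{align*}
D_{0}\sigma_{\theta}(x)&=\int y^{i}(D_{i}\sigma)(x+\theta y)\zeta(y)\,dy,\\
D_{0}b_{\theta}(x)&=D_{i}\int y^{i}b(x+\theta y)\zeta(y)\,dy
=:D_{i}c_{0i}(x).
\end{align*}
For smooth $\sigma$ and $b$ these formulas are the chain rule. They extend
to our case by approximation, since each side is a convolution of $\sigma$
or $b$ with a function of class $C^{\infty}_{0}$. The bounds follow because
$|y|\leq1$ on the support of $\zeta$.
\end{proof}

\section{Estimates for the mollified equations}\label{est}

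For $z=(\theta,x)\in(0,\infty)\times\bR^{d}$ let $x_{t}(z)$ be the solution
of
\begin{equation}\label{msde}
x_{t}=x+\int_{0}^{t}\sigma_{\theta}(x_{s})\,dw_{s}
+\int_{0}^{t}b_{\theta}(x_{s})\,ds.
\end{equation}
While $\theta$ stays in a compact subset of $(0,\infty)$, the coefficients
and all their derivatives in $(\theta,x)$ are bounded. Regarding $\theta$ as
a coordinate which does not move, we may therefore use the classical theory
(see Section 4.6 of \cite{Ku} and Section 2.8 of \cite{KrC}). The solution
is strong. It has a version which is infinitely differentiable in $z$ and
is continuous in $(t,z)$ together with its $z$-derivatives. These
derivatives satisfy the formally differentiated equations. For fixed
$\theta$ and $T$, their suprema over $t\leq T$ have moments of all orders
bounded in $x$. The latter bounds depend on $\theta$, and we use them only
to justify the computation below.

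\begin{lemma}\label{energy}
Let $m\geq2$ be an even integer and $T,R\in(0,\infty)$. Then, for
$t\leq T$, $\theta\in(0,\theta_{0}]$, and $r=0,1,...,d$,
\begin{equation}\label{grad}
\int_{B_{R}}E|D_{r}x_{t}(\theta,x)|^{m}\,dx\leq N,
\end{equation}
where $N$ depends only on the data and $m,T,R$.
\end{lemma}

\begin{proof}
Fix $\theta$. In this proof we write $\sigma,b,g,a$ for
$\sigma_{\theta},b_{\theta},g_{\theta},\sigma_{\theta}\sigma_{\theta}^{*}$.

{\em Step 1. A parabolic system}. For
$\eta=(\eta^{0},...,\eta^{d})\in\bR^{d+1}$ define
$\eta_{t}\in\bR^{d+1}$ by $\eta^{0}_{t}=\eta^{0}$ and
$\eta^{j}_{t}=\eta^{r}D_{r}x^{j}_{t}(\theta,x)$. This process starts from
$\eta$ and satisfies
$$
d\eta^{j}_{t}=\eta^{r}_{t}(D_{r}\sigma^{jk})(x_{t})\,dw^{k}_{t}
+\eta^{r}_{t}(D_{r}b^{j})(x_{t})\,dt.
$$
Let $H$ be the finite-dimensional space of homogeneous polynomials of degree
$m$ in $\eta$, with a fixed scalar product $(\cdot,\cdot)$ and norm
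$|\cdot|$. Since $\eta_{t}$ is linear in $\eta$ and $m$ is even,
$$
v(t,x,\eta):=E|\eta_{t}|^{m}
$$
defines an $H$-valued function $v(t,x)$. By the facts recalled above, it is
bounded and continuous on $[0,T]\times\bR^{d}$ along with each of its
$x$-derivatives. The expressions
$$
P^{r}_{j}=\eta^{r}\frac{\partial}{\partial\eta^{j}},\qquad
P^{rl}_{ij}=\eta^{r}\eta^{l}
\frac{\partial^{2}}{\partial\eta^{i}\partial\eta^{j}}
$$
are linear operators in $H$, whose norms depend only on $d$ and $m$.

The pair $(x_{t},\eta_{t})$ is a Markov process, so
$v(t+s,x,\eta)=Ev(t,x_{s},\eta_{s})$. Applying It\^o's formula to the
right-hand side and differentiating at $s=0$, we get Kolmogorov's equation
\begin{align*}
\partial_{t}v={}&\tfrac12a^{ij}D_{ij}v+b^{i}D_{i}v
+\sigma^{ik}(D_{r}\sigma^{jk})P^{r}_{j}D_{i}v\\
&+\tfrac12(D_{r}\sigma^{ik})(D_{l}\sigma^{jk})P^{rl}_{ij}v
+(D_{r}b^{j})P^{r}_{j}v.
\end{align*}
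Rewrite the first and the last terms by means of
\begin{align*}
a^{ij}D_{ij}v&=D_{i}(a^{ij}D_{j}v)-(D_{i}a^{ij})D_{j}v,\\
(D_{r}b^{j})P^{r}_{j}v&=D_{i}(c^{j}_{ri}P^{r}_{j}v)-c^{j}_{ri}P^{r}_{j}D_{i}v.
\end{align*}
By \eqref{struct} and the boundedness of $\sigma$, the equation becomes
\begin{equation}\label{div}
\partial_{t}v=D_{i}\big(\tfrac12a^{ij}D_{j}v+F^{i}\big)+G,
\end{equation}
where
$$
|F^{i}|\leq Ng|v|,\qquad|G|\leq Ng|Dv|+Ng^{2}|v|.
$$

{\em Step 2. The energy estimate}. Let $h(x)=e^{-|x|}$, so that
$|Dh|\leq h$. Take the scalar product of \eqref{div} with $2h^{2}v$ and
integrate by parts over $\bR^{d}$. Lemma \ref{basic}\,(ii) and Young's
inequality give
\begin{align*}
\frac{d}{dt}\|hv\|_{2}^{2}
&=-\int\big(a^{ij}D_{j}v+2F^{i},\,h^{2}D_{i}v+2h(D_{i}h)v\big)\,dx
+2\int h^{2}(G,v)\,dx\\
&\leq-\frac\delta4\|hDv\|_{2}^{2}+N\|hDv\|_{2}\|(1+g)hv\|_{2}
+N\|(1+g)hv\|_{2}^{2}\\
&\leq-\frac\delta8\|hDv\|_{2}^{2}+N_{1}\|ghv\|_{2}^{2}+N_{1}\|hv\|_{2}^{2}.
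\end{align*}
Since $d\geq3$, we may apply \eqref{form} with $p=2$ to $u=h|v|$, for which
$|Du|\leq h|Dv|+h|v|$. If $\mu$ is large enough, depending only on the data
and $m$, this yields
$$
N_{1}\|ghv\|_{2}^{2}\leq\frac\delta8\|hDv\|_{2}^{2}+N\|hv\|_{2}^{2}.
$$
Hence $(d/dt)\|hv\|_{2}^{2}\leq N\|hv\|_{2}^{2}$. The initial value
$v(0,x,\eta)=|\eta|^{m}$ does not depend on $x$ or $\theta$, so
$\|hv(t,\cdot)\|_{2}\leq N$ for $t\leq T$. Finally, if $e_{r}$ is the $r$th
basis vector of $\bR^{d+1}$, then
$$
E|D_{r}x_{t}(\theta,x)|^{m}\leq v(t,x,e_{r})\leq N|v(t,x)|,
$$
and \eqref{grad} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{half}
Let $\alpha\in(0,1)$, $m,T,R\in(0,\infty)$, and
$Q=(0,\theta_{0})\times(-R,R)^{d}$. There is a random variable $K\geq0$ such
that, for all $s,t\in[0,T]$ and $z,z'\in Q$,
\begin{equation}\label{holder}
|x_{t}(z)-x_{s}(z')|\leq K\big(|z-z'|^{\alpha}+|t-s|^{\alpha/2}\big),
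\end{equation}
and $EK^{m}\leq N$, where $N$ depends only on the data and $\alpha,m,T,R$.
\end{theorem}

\begin{proof}
We may increase $m$, so let it be even and such that $\alpha<1-(2d+4)/m$.
Apply Morrey's inequality in the box $Q\subset\bR^{d+1}$, and then
\eqref{grad}, with a larger ball, integrated over
$\theta\in(0,\theta_{0})$. We get
\begin{align*}
E|x_{t}(z)-x_{t}(z')|^{m}
&\leq N|z-z'|^{m-d-1}\sum_{r=0}^{d}E\int_{Q}|D_{r}x_{t}|^{m}\,d\theta dx\\
&\leq N|z-z'|^{m-d-1}.
\end{align*}
By Lemma \ref{basic}\,(ii) and the inequality
$\|b_{\theta}\|_{d}\leq\gamma(0)$, Lemma \ref{ito} applies to \eqref{msde}
with constants independent of $\theta\in(0,\theta_{0})$. Adding the estimate
from its part (i), we find that on $[0,T]\times Q$
$$
E|x_{t}(z)-x_{s}(z')|^{m}\leq N\big(|z-z'|+|t-s|^{1/2}\big)^{m-d-1}.
$$
In the metric on the right, $[0,T]\times Q$ has dimension $d+3$.
Kolmogorov's continuity theorem (Theorem 1.4.1 of \cite{Ku}) therefore
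bounds the $m$th moment of the H\"older constant of the continuous field
$x_{t}(z)$ in this metric, for any order less than
$\big((m-d-1)-(d+3)\big)/m$. Our $\alpha$ is such an order.
\end{proof}

Use Theorem \ref{half} for sequences $\alpha\uparrow1$ and
$T,R\uparrow\infty$. Outside one null set, $x_{t}(\theta,x)$ converges as
$\theta\downarrow0$, locally uniformly in $(t,x)$. Call the limit
$x_{t}(0,x)$, and put $x_{t}(0,x)=x$ on the null set. Then $x_{t}(0,x)$ is
$\cF^{w}_{t}$-measurable, and \eqref{holder} extends to $\theta=0$ outside
the null set. In particular, for $\theta\in(0,\theta_{0})$,
\begin{equation}\label{rate}
E\sup_{t\leq T,\,x\in B_{R}}|x_{t}(\theta,x)-x_{t}(0,x)|^{m}
\leq N\theta^{\alpha m}.
\end{equation}

\section{Proof of Theorem \protect\ref{main}}\label{pmain}

{\em Existence}. Write $x^{\theta}_{t}=x_{t}(\theta,x_{0})$ and
$x_{t}=x_{t}(0,x_{0})$. The process $x_{t}$ is continuous and
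$\cF^{w}_{t}$-adapted, so we only have to check \eqref{sde}.

Estimate \eqref{occ} holds for $x^{\theta}_{t}$ with a constant independent
of $\theta\in(0,\theta_{0})$. Letting $\theta\downarrow0$, we get it for
$x_{t}$ and continuous $f$ with compact support. Hence the measure
$\Gamma\mapsto E\int_{0}^{T}I_{\Gamma}(x_{t})\,dt$ has a density in
$L_{d/(d-1)}$, and \eqref{occ} holds for $x_{t}$ and all Borel $f$. It
follows that, for Borel $f\in L_{d}$,
\begin{equation}\label{conv}
\lim_{\theta\downarrow0}
E\int_{0}^{T}|f_{\theta}(x^{\theta}_{t})-f(x_{t})|\,dt=0.
\end{equation}
Indeed, this is clear for the dense set of continuous $f$ with compact
support, and the expectation in \eqref{conv} is a seminorm in $f$ bounded by
$N\|f\|_{d}$ uniformly in $\theta$.

Taking $f=b$ shows that the drift term in \eqref{msde} converges in the mean
to the one in \eqref{sde}. Next take $f=\sigma I_{B_{R+1}}$, for which
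$f_{\theta}=\sigma_{\theta}$ in $B_{R}$. As $\sigma$ is bounded and
$x^{\theta}_{t}\to x_{t}$ uniformly on $[0,T]$ almost surely, we obtain
$$
\limsup_{\theta\downarrow0}
E\int_{0}^{T}|\sigma_{\theta}(x^{\theta}_{t})-\sigma(x_{t})|^{2}\,dt
\leq4T\sup|\sigma|^{2}\,P\big(\sup_{t\leq T}|x_{t}|\geq R\big).
$$
The right-hand side vanishes as $R\to\infty$. Thus the stochastic integrals
converge as well, and $x_{t}$ is a strong solution of \eqref{sde}.

\medskip
{\em Uniqueness}. Let $p=d_{0}$ be as in Lemma \ref{ito}\,(iii). We first
note that, for $\xi\in\bR^{d_{1}}$, all sufficiently large $\lambda$, and
$f\in L_{p}$, the equation
\begin{equation}\label{res}
\lambda u-\tfrac12a^{ij}D_{ij}u-(b+\sigma\xi)^{i}D_{i}u=f
\end{equation}
has a solution $u\in W^{2}_{p}$. Indeed, by \eqref{form} with $\theta=0$ and
Lemma \ref{vmo}, the operator $S=(b+\sigma\xi)^{i}D_{i}R_{\lambda}$ in
$L_{p}$ has norm at most
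$N\gamma(\mu)+N(\mu+|\xi|)\lambda^{-1/2}$. This is less than $1$ if first
$\mu$ and then $\lambda$ are taken large, and then
$u=R_{\lambda}(1-S)^{-1}f$ solves \eqref{res}.

Now let $y_{t}$ be any solution of \eqref{sde}. For a nonrandom
right-continuous step function $\phi:[0,\infty)\to\bR^{d_{1}}$ with finitely
many jumps set
$$
M_{t}=\exp\Big(\int_{0}^{t}\phi^{k}_{s}\,dw^{k}_{s}
-\frac12\int_{0}^{t}|\phi_{s}|^{2}\,ds\Big).
$$
We claim that, for all $t\geq0$ and bounded Borel $f$,
\begin{equation}\label{same}
EM_{t}f(y_{t})=EM_{t}f(x_{t}).
\end{equation}
We use induction on the number of jumps. Let $s$ be the time of the last
jump of $\phi$, with $s=0$ if there is none, and let $\xi$ be the value of
$\phi$ on $[s,\infty)$. For $t\leq s$, equality \eqref{same} is trivial if
$s=0$ and follows from the induction hypothesis otherwise.

Take $f\in C^{\infty}_{0}$, a large $\lambda$, and the bounded continuous
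solution $u$ of \eqref{res} found above. By \eqref{occ}, equation
\eqref{res} holds at the point $y_{t}$ for almost all $(t,\omega)$. Hence,
by Lemma \ref{ito}\,(iii) and the product rule,
$$
e^{-\lambda t}M_{t}u(y_{t})
+\int_{s}^{t}e^{-\lambda\tau}M_{\tau}f(y_{\tau})\,d\tau,\quad t\geq s,
$$
is a local martingale. It is a martingale, since on $[s,T]$ it is dominated
by a constant times the integrable variable $\sup_{t\leq T}M_{t}$. Take
expectations, recall that $EM_{t}=1$, and let $t\to\infty$. This gives
$$
\int_{s}^{\infty}e^{-\lambda t}EM_{t}f(y_{t})\,dt
=e^{-\lambda s}EM_{s}u(y_{s}).
$$
The same formula holds for $x_{t}$, and the two right-hand sides coincide by
\eqref{same} at time $s$. Thus the two sides of \eqref{same}, which are
bounded continuous functions of $t\geq s$, have equal Laplace transforms for
all large $\lambda$. This proves \eqref{same} for $f\in C^{\infty}_{0}$, and
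therefore for all bounded Borel $f$.

As $\phi$ varies, the variables $M_{t}$ span a dense subspace of
$L_{2}(\Omega,\cF^{w}_{t},P)$ (see Section V.3 of \cite{RY}). Since $x_{t}$
is $\cF^{w}_{t}$-measurable, \eqref{same} means that
$E(f(y_{t})\mid\cF^{w}_{t})=f(x_{t})$. Using this for $f$ and for $f^{2}$,
we get
$$
E|f(y_{t})-f(x_{t})|^{2}=Ef^{2}(y_{t})-Ef^{2}(x_{t})=0.
$$
The choice $f(x)=\arctan x^{i}$ shows that $y_{t}=x_{t}$ almost surely for
each $t$. Being continuous, the two processes are indistinguishable. \qed

\section{Proofs of Theorems \protect\ref{stab} and \protect\ref{hold}}
\label{prest}

\begin{proof}[Proof of Theorem \ref{stab}]
We may assume that $m\geq2$. The functions $g(n)=|D\sigma(n)|+|b(n)|$
converge to $g$ in $L_{d}$, and
$$
\|(g(n)-\mu)_{+}\|_{d}\leq\|(g-\mu)_{+}\|_{d}+\|g(n)-g\|_{d}.
$$
Therefore $\sup_{n}\|(g(n)-\mu)_{+}\|_{d}\to0$ as $\mu\to\infty$, and one
function $\gamma$ serves in \eqref{gam} for $g$ and all $g(n)$. So
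$\theta_{0}$ and the constant in \eqref{rate} can be taken independent of
$n$.

Fix $\theta\in(0,\theta_{0})$, and let $x^{\theta}_{t}(n)$ solve
\eqref{msde} with $x_{0}(n),\sigma_{\theta}(n),b_{\theta}(n)$ in place of
$x,\sigma_{\theta},b_{\theta}$. These coefficients are bounded and Lipschitz
uniformly in $n$, and they converge pointwise to
$\sigma_{\theta},b_{\theta}$. By the Burkholder--Davis--Gundy and Gronwall
inequalities, $E\sup_{t\leq T}|x^{\theta}_{t}(n)-x^{\theta}_{t}|^{m}$ is at
most a constant independent of $n$ times
$$
|x_{0}(n)-x_{0}|^{m}+E\int_{0}^{T}
\big(|\sigma_{\theta}(n)-\sigma_{\theta}|^{m}
+|b_{\theta}(n)-b_{\theta}|^{m}\big)(x^{\theta}_{t})\,dt,
$$
which tends to zero by dominated convergence. Combining this with
\eqref{rate} for $\alpha=1/2$, we obtain
$$
\limsup_{n\to\infty}E\sup_{t\leq T}|x_{t}(n)-x_{t}|^{m}\leq N\theta^{m/2},
$$
where $N$ does not depend on $\theta$. Now let $\theta\downarrow0$.
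\end{proof}

\begin{proof}[Proof of Theorem \ref{hold}]
Take $x_{t}(x)=x_{t}(0,x)$. By Section \ref{pmain} it is the solution
starting from $x$. The required continuity is \eqref{holder} at $\theta=0$,
and it is obvious on the exceptional null set, where $x_{t}(x)=x$.
\end{proof}

\end{document}
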